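\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definitions}{Definitions}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kx}{k^\times}
\newcommand{\Fract}{\operatorname{Fract}}
\newcommand{\delspec}{\Delta\text{-}\mathrm{spec}}
\newcommand{\delprim}{\Delta\text{-}\mathrm{prim}}
\newcommand{\Pspec}{\operatorname{P.spec}}

\title[A short proof of the Poisson Dixmier-Moeglin equivalence]
{A short proof of the Dixmier-Moeglin equivalence for Poisson algebras
with torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodearl proved that when a torus acts rationally on an affine Poisson algebra
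and stabilizes only finitely many prime Poisson ideals, four conditions on a
prime Poisson ideal are equivalent: being locally closed, Poisson primitive,
rational, and maximal in its stratum. A short proof of this theorem is given,
which uses no structure theory for the strata. It rests on one observation: if
$P\subsetneq Q$ are prime Poisson ideals and $P$ is rational, then an element of
$Q\setminus P$ with the fewest homogeneous components is homogeneous.

Like the original, the proof is valid over every field of characteristic zero,
and for commutative algebras with derivations in place of Poisson algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The Poisson primitive ideals of a Poisson algebra $R$ are obtained by taking the
largest Poisson ideal inside each maximal ideal. They are the algebraic
counterparts of symplectic leaves, and one would like to recognize them among
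the prime Poisson ideals. The model is the theorem of Dixmier \cite{Dix} and
Moeglin \cite{Moe} on enveloping algebras, which suggests two tests for a prime
Poisson ideal $P$. One is that $P$ be a locally closed point of the Poisson
spectrum. The other is that $P$ be \emph{rational}, in the sense that the
Poisson center of $\Fract R/P$ is algebraic over the base field. For affine $R$,
Oh showed that locally closed implies primitive, and primitive implies rational
\cite[Propositions 1.7, 1.10]{Oh}. The difficulty lies in returning from
rational to locally closed. This can fail, as Bell, Launois, Le\'on S\'anchez
and Moosa have shown \cite{BLLM}.

Goodearl \cite[Theorems 3.3, 4.3]{Go} proved that it does not fail when a torus
$H$ acts rationally on $R$ and stabilizes only finitely many prime Poisson
ideals. He also showed that the three conditions then amount to maximality of
$P$ in its $H$-stratum. His proof follows the approach of Goodearl and Letzter
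to quantum algebras \cite{GL}. One factors out the largest $H$-stable ideal
$J\subseteq P$ and inverts all $H$-eigenvectors, obtaining a graded field. One
then studies the Poisson center of this graded field, matches its ideals with
the Poisson ideals of the graded field, and so identifies the stratum with the
spectrum of the center. Rationality of $P$ is used at the end, to see that the
corresponding ideal of the center is maximal. Later, Lorenz gave another proof
of the analogous description of strata for associative algebras \cite{Lo}, and
Luo, Wang and Wu found topological criteria for the Poisson equivalence over
$\mathbb C$ and other large fields \cite{LWW}. We know of no earlier proof of
Goodearl's theorem, in its stated generality, that avoids describing the strata.

Our purpose is to give such a proof. The idea is to calculate modulo $P$ rather
than modulo $J$, even though the grading defined by $H$ need not descend to
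$R/P$. Let $Q\supsetneq P$ be a prime Poisson ideal, and let $a=a_1+\dots+a_n$
be an element of $Q\setminus P$ with the fewest homogeneous components. The
quotient rule shows that $a_1/a$ is Poisson central modulo $P$. If $P$ is
rational, this fraction satisfies a monic equation over the base field, which
forces $a_1\in Q$ and then $n=1$. Hence $P$ and $Q$ lie in different strata.
This argument (Proposition \ref{key}) takes the place of all four results of
\cite[Section 2]{Go} and of the stratification theorem \cite[Theorem 3.2]{Go}.
Those results carry further information about the strata, which we neither use
nor reprove.

Shortest-element arguments are of course classical, and one occurs inside the
graded field in \cite[Proposition 2.2]{Go}. The closest precedent we know for
ours is \cite[Lemma 4.1]{LWW}, adapted from Bell, Wang and Yee
\cite[Lemma 2.1]{BWY}. There the same two steps, shortening by the quotient rule
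and clearing denominators in an algebraic equation, are applied to a shortest
tensor in an ideal of a scalar extension $R\otimes_kK$. Our contribution is to
notice that these steps apply to homogeneous components modulo a nonhomogeneous
ideal, and that this suffices for the theorem. The remaining ingredients are
known, but we prove them all. From commutative algebra we assume only the Hilbert
basis theorem and the following two facts.
\begin{itemize}
\item In a noetherian ring, each proper ideal contains a finite product of
primes minimal over it.
\item (Nullstellensatz) In an affine, that is, finitely generated, algebra over
a field, prime ideals are intersections of maximal ideals, and maximal ideals
have finite codimension.
\end{itemize}

As in \cite{Go}, whose notation we keep, Sections 1--3 deal with a commutative
algebra and a set of derivations. Poisson algebras are treated in Section 4.

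\begin{quote}
\emph{All algebras are commutative and unital, over a field $k$ of
characteristic zero.}
\end{quote}

\section{Differential ideals}

This section contains the part of the theorem that does not involve the torus.

\begin{definitions}
Let $(R,\Delta)$ be a \emph{differential $k$-algebra}, meaning a $k$-algebra $R$
with a set $\Delta$ of $k$-linear derivations. Ideals stable under every member
of $\Delta$ are \emph{$\Delta$-ideals}, and $(I:\Delta)$ denotes the sum of all
$\Delta$-ideals inside an ideal $I$. A proper $\Delta$-ideal is
\emph{$\Delta$-prime} if it cannot contain a product of two $\Delta$-ideals
without containing one of the factors. The ideals $(M:\Delta)$ with $M$ maximal
are called \emph{$\Delta$-primitive}. They are $\Delta$-prime, because $M$ is
prime and contains the same $\Delta$-ideals as $(M:\Delta)$.

If $P$ is a prime $\Delta$-ideal, then $\Delta$ acts on the field $\Fract R/P$
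by the quotient rule. The elements killed by all of $\Delta$ form a subfield
$Z_\Delta(\Fract R/P)$, and $P$ is \emph{$\Delta$-rational} if this subfield is
algebraic over $k$.

The $\Delta$-prime ideals form a space $\delspec\,R$ whose closed sets are the
sets $V(I)=\{Q\mid Q\supseteq I\}$, for ideals $I$ of $R$. The
$\Delta$-primitive ideals form a subspace $\delprim\,R$. A point $P$ of
$\delspec\,R$ is \emph{locally closed} if it is open in its closure $V(P)$. The
sets $\{Q\mid f\notin Q\}$, for $f\in R$, are a base for the topology, so this
says that
\begin{equation}\label{lc}
\text{some $f\in R\setminus P$ lies in every $\Delta$-prime ideal
$Q\supsetneq P$.}
\end{equation}
\end{definitions}

The next two statements appear in \cite[Lemma 1.1(d), Proposition 1.2]{Go}. We
prove them with two standard devices, the formal exponential of a derivation
(cf.\ \cite{Se}) and the ideal of denominators of a fraction.

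\begin{lemma}\label{prime}
In a noetherian differential $k$-algebra $(R,\Delta)$, the $\Delta$-prime ideals
are exactly the prime $\Delta$-ideals.
\end{lemma}

\begin{proof}
A prime $\Delta$-ideal is clearly $\Delta$-prime. Conversely, let $P$ be
$\Delta$-prime, let $N$ be a prime minimal over $P$, and let $\delta\in\Delta$.
By Leibniz's rule, $a\mapsto\sum_{n\ge0}(\delta^n(a)+N)\,t^n/n!$ is a
homomorphism from $R$ to the domain $(R/N)[[t]]$. Its kernel is a
$\delta$-stable prime lying between $P$ and $N$, and so it equals $N$. Thus all
primes minimal over $P$ are $\Delta$-ideals. Since $P$ contains a product of
them, it contains, and hence equals, one of them.
\end{proof}

\begin{proposition}\label{easy}
Let $(R,\Delta)$ be an affine differential $k$-algebra and $P\in\delspec\,R$.

{\rm(a)} If $P$ is locally closed, then it is $\Delta$-primitive.

{\rm(b)} If $P$ is $\Delta$-primitive, then it is $\Delta$-rational.
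\end{proposition}

\begin{proof}
By Lemma \ref{prime}, $P$ is prime.

(a) Take $f$ as in \eqref{lc}. The Nullstellensatz gives a maximal ideal
$M\supseteq P$ with $f\notin M$. The $\Delta$-prime ideal $(M:\Delta)$ contains
$P$ but not $f$, so it equals $P$.

(b) Passing to $R/P$, we may assume that $R$ is a domain and $(M:\Delta)=0$ for
some maximal ideal $M$. Let $z\in Z_\Delta(\Fract R)$. The nonzero ideal
$\{b\in R\mid bz\in R\}$ is a $\Delta$-ideal, since $\delta(b)z=\delta(bz)$ for
$\delta\in\Delta$. It is therefore not contained in $M$, which means that
$z\in R_M$. So the field $Z_\Delta(\Fract R)$ is a $k$-subalgebra of $R_M$. It
must then embed in $R_M/MR_M\cong R/M$, which is finite dimensional over $k$.
\end{proof}

\section{Homogeneous elements}

We come to the main step, which needs no finiteness hypotheses.

\begin{definitions}
Let $R=\bigoplus_{g\in G}R_g$ be a $k$-algebra graded by an additive abelian
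group $G$. The elements of $R_g$, including $0$, are \emph{homogeneous of degree
$g$}. A derivation $\delta$ is \emph{homogeneous of degree $d$} if
$\delta(R_g)\subseteq R_{g+d}$ for all $g$. We call $(R,\Delta)$ a
\emph{$G$-graded differential $k$-algebra} if $\Delta$ is the $k$-span of a set
of homogeneous derivations.
\end{definitions}

\begin{proposition}\label{key}
Let $P\subsetneq Q$ be prime $\Delta$-ideals in a $G$-graded differential
$k$-algebra $(R,\Delta)$. If $P$ is $\Delta$-rational, then $Q\setminus P$
contains a homogeneous element.
\end{proposition}

\begin{proof}
Choose $a=a_1+\dots+a_n\in Q\setminus P$, with $a_i\in R_{g_i}$ and $n$ as small
as possible. Thus
\begin{equation}\label{short}
\text{any element of $Q$ which is a sum of $n-1$ homogeneous elements lies
in $P$.}
\end{equation}
Let $\delta\in\Delta$ be homogeneous of degree $d$. In the identity
\[
\delta(a_1)a-a_1\delta(a)=\sum_{i=2}^n\bigl(\delta(a_1)a_i-a_1\delta(a_i)\bigr),
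\]
the left side lies in $Q$, and the $i$th summand on the right is homogeneous of
degree $g_1+g_i+d$. By \eqref{short}, the left side lies in $P$. By the quotient
rule, $\delta$ therefore kills the element $z=(a_1+P)/(a+P)$ of $\Fract R/P$.
Such derivations span $\Delta$, so $z\in Z_\Delta(\Fract R/P)$.

Since $P$ is $\Delta$-rational, $z^m+c_1z^{m-1}+\dots+c_m=0$ for some $m\ge1$
and $c_j\in k$. Clearing denominators gives
\[
a_1^m+c_1a_1^{m-1}a+\dots+c_ma^m\in P\subseteq Q.
\]
As $a\in Q$ and $Q$ is prime, we get $a_1\in Q$. Then $a-a_1\in P$ by
\eqref{short}, and so $a_1\notin P$.
\end{proof}

\section{Torus actions}

It remains to translate between gradings and torus actions, and to bring in the
finiteness hypothesis.

\begin{definitions}
Let $H=(\kx)^r$, and write $h^g=h_1^{g_1}\cdots h_r^{g_r}$ for $h\in H$ and
$g\in\ZZ^r$. An action of $H$ on $R$ by $k$-algebra automorphisms is
\emph{rational} if
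\[
R=\bigoplus_{g\in\ZZ^r}R_g,\qquad\text{where}\quad
R_g=\{a\in R\mid h(a)=h^ga\text{ for all }h\in H\}.
\]
This is a grading of $R$. We say that $H$ \emph{acts rationally on $(R,\Delta)$}
if, in addition, $\Delta$ is a vector space spanned by derivations $\delta$ each
of which satisfies $h\delta h^{-1}=h^d\delta$ for some $d\in\ZZ^r$ and all
$h\in H$. For such $\delta$ and $a\in R_g$ we have
$h(\delta(a))=h^{g+d}\delta(a)$. Hence $(R,\Delta)$ is a $\ZZ^r$-graded
differential $k$-algebra.

An \emph{$(H,\Delta)$-ideal} is an $H$-stable $\Delta$-ideal. The largest
$H$-stable ideal inside an ideal $I$ is
$(I:H)=\{a\in R\mid h(a)\in I\text{ for all }h\in H\}$. The \emph{$H$-stratum}
attached to a prime $(H,\Delta)$-ideal $J$ is
\[
\delspec_J\,R=\{P\in\delspec\,R\mid (P:H)=J\}.
\]
\end{definitions}

The following lemma is a form of the familiar fact that, in a $\ZZ^r$-graded
ring, the homogeneous elements of a prime ideal generate a prime ideal; compare
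\cite[Lemma 3.1]{Go}.

\begin{lemma}\label{core}
Let $H=(\kx)^r$ act rationally on $(R,\Delta)$, and let $Q$ be a prime
$\Delta$-ideal. Then $(Q:H)$ is the span of the homogeneous elements of $Q$, and
it is a prime $(H,\Delta)$-ideal.
\end{lemma}

\begin{proof}
Consider the $k$-algebra homomorphism
\[
\phi:R\longrightarrow (R/Q)[t_1^{\pm1},\dots,t_r^{\pm1}],\qquad
\phi(a)=(a+Q)\,t^g\quad\text{for }a\in R_g.
\]
Its kernel is the span of the homogeneous elements of $Q$, and is prime because
the target is a domain. For any $a\in R$, the value of $\phi(a)$ at $t=h\in H$
is $h(a)+Q$. Since $k$ is infinite, a Laurent polynomial over $R/Q$ which
vanishes on $H$ is zero. Hence $\ker\phi=(Q:H)$. Finally, a homogeneous member
of $\Delta$ sends homogeneous elements of $Q$ to homogeneous elements of $Q$, so
$(Q:H)$ is a $\Delta$-ideal.
\end{proof}

We can now prove \cite[Theorem 3.3]{Go}.

\begin{theorem}\label{main}
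Let $H=(\kx)^r$ act rationally on an affine differential $k$-algebra
$(R,\Delta)$, and suppose that the prime $(H,\Delta)$-ideals of $R$ are finite
in number. If $J$ is such an ideal and $P\in\delspec_J\,R$, then the following
are equivalent:

{\rm(a)} $P$ is a locally closed point of $\delspec\,R$;

{\rm(b)} $P$ is $\Delta$-primitive;

{\rm(c)} $P$ is $\Delta$-rational;

{\rm(d)} $P$ is a maximal element of $\delspec_J\,R$.
\end{theorem}

\begin{proof}
All $\Delta$-prime ideals of $R$ are prime, by Lemma \ref{prime}. Proposition
\ref{easy} gives (a)$\Rightarrow$(b)$\Rightarrow$(c).

(c)$\Rightarrow$(d): Let $Q\supsetneq P$ be $\Delta$-prime. Proposition
\ref{key} provides a homogeneous element of $Q\setminus P$. This element lies in
$(Q:H)$ but not in $J$, so $Q\notin\delspec_J\,R$.

(d)$\Rightarrow$(a): Let $J_1,\dots,J_s$ be the prime $(H,\Delta)$-ideals not
contained in $P$. Choose $f_i\in J_i\setminus P$ and put $f=f_1\cdots f_s$, with
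$f=1$ if $s=0$. Then $f\notin P$. If $Q\supsetneq P$ is $\Delta$-prime, then
$(Q:H)\supsetneq(P:H)$ by (d), and so $(Q:H)\not\subseteq P$. By Lemma
\ref{core}, $(Q:H)$ is one of the $J_i$. Thus $f\in Q$, and \eqref{lc} holds.
\end{proof}

For completeness we include the consequence drawn in \cite[Corollary 3.4]{Go}.
The deduction is essentially that of \cite[Theorem 1.5]{Go}.

\begin{corollary}\label{quot}
Under the hypotheses of Theorem \ref{main}, the surjection
$\pi:\max R\to\delprim\,R$ given by $\pi(M)=(M:\Delta)$ is a topological
quotient map.
\end{corollary}

\begin{proof}
A closed subset of $\delprim\,R$ is defined by a $\Delta$-ideal $I$, namely the
intersection of its members. Its inverse image is the closed set
$\{M\mid M\supseteq I\}$.

Conversely, suppose that $W\subseteq\delprim\,R$ and
$\pi^{-1}(W)=\{M\mid M\supseteq I\}$ for some ideal $I$. Let $P\in\delprim\,R$.
If $P\supseteq I$, then every $M\in\pi^{-1}(P)$ contains $I$, so $P\in W$.
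Otherwise, choose $b\in I\setminus P$, and use Theorem \ref{main} to choose $f$
as in \eqref{lc}. Some maximal ideal $M\supseteq P$ does not contain $bf$. Then
$\pi(M)=P$ and $M\not\supseteq I$, so $P\notin W$. Therefore
$W=V(I)\cap\delprim\,R$ is closed.
\end{proof}

\section{Poisson algebras}

\begin{definitions}
A \emph{Poisson $k$-algebra} is a $k$-algebra $R$ with a $k$-bilinear Lie
bracket $\{-,-\}$ for which all the maps $\{a,-\}$ are derivations. Let $\Delta$
be the vector space consisting of these maps. The \emph{Poisson ideals}, the
\emph{Poisson primitive ideals} and the \emph{Poisson center} $Z_P$ are then the
$\Delta$-ideals, the $\Delta$-primitive ideals and $Z_\Delta$. We write
$\Pspec R$ for $\delspec\,R$ and, given a torus action, $\Pspec_JR$ for
$\delspec_J\,R$.
\end{definitions}

Here is the main theorem of \cite{Go}, namely its Theorem 4.3.

\begin{theorem}\label{poisson}
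Let $H=(\kx)^r$ act rationally, by Poisson automorphisms, on an affine Poisson
$k$-algebra $R$, and suppose that the $H$-stable prime Poisson ideals of $R$ are
finite in number. If $J$ is such an ideal and $P\in\Pspec_JR$, then the
following are equivalent:

{\rm(a)} $P$ is a locally closed point of $\Pspec R$;

{\rm(b)} $P$ is Poisson primitive;

{\rm(c)} the field $Z_P(\Fract R/P)$ is algebraic over $k$;

{\rm(d)} $P$ is a maximal element of $\Pspec_JR$.
\end{theorem}

\begin{proof}
For $a\in R_d$ and $h\in H$, we have
$h\circ\{a,-\}\circ h^{-1}=\{h(a),-\}=h^d\{a,-\}$. The maps $\{a,-\}$ with $a$
homogeneous span $\Delta$. So $H$ acts rationally on $(R,\Delta)$, and Theorem
\ref{main} applies.
\end{proof}

In the same way, Corollary \ref{quot} yields \cite[Theorem 4.1(b)]{Go}. We close
by illustrating Proposition \ref{key} with an ideal taken from
\cite[Example 4.6]{Go}.

\begin{example}
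Let $R=k[x_1,x_2,x_3]$, with $\{x_i,x_j\}=x_ix_j$ for $i<j$, and let
$H=(\kx)^3$ rescale the variables. The homogeneous elements are the scalar
multiples of monomials. The brackets of $x_1$, $x_2$, $x_3$ with $u=x_1x_3-x_2$
are $x_1u$, $0$, $-x_3u$, so $P=Ru$ is a Poisson ideal, and
$R/P\cong k[x_1,x_3]$. The grading does not descend to $R/P$, since $x_1x_3$ and
$x_2$ have the same nonzero image there.

On $k(x_1,x_3)$, the derivations $\{x_1,-\}$ and $\{x_3,-\}$ are nonzero
multiples of $\partial/\partial x_3$ and $\partial/\partial x_1$. The Poisson
center of this field is therefore $k$. By Proposition \ref{key}, each prime
Poisson ideal properly containing $P$ contains a monomial, and hence a variable.
Thus \eqref{lc} holds with $f=x_1x_2x_3$.
\end{example}

\end{document}
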